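\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{times}
\usepackage{natbib}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Hy}{{\mathcal H}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\med}{\operatorname{Med}}
\newcommand{\nl}{\lfloor n\lambda\rfloor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}\Large\bf A second moment proof of the limit theorem for the
Hodges--Lehmann change-point statistic\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
Abstract: We give a short proof of the theorem of Dehling, Fried and Wendler on the null
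distribution of the Hodges--Lehmann change-point statistic, and of the functional central limit
theorem for two-sample U-quantiles behind it. If a quantile is far from its linear approximation,
then the empirical distribution function is far from a straight line on a whole interval.
Integrating over this interval reduces the Bahadur representation to a second moment bound at a
single argument of the distribution function, so that no oscillation bound and no law of the iterated
logarithm are needed. The proof works under weaker assumptions and improves the remainder from
$n^{-5/9}$ to $n^{-3/5}$. It also identifies the exact condition that a general kernel has to
satisfy at the two ends of the sample.\\[3mm]
Key words: Bahadur representation; Change-point tests; Functional central limit theorem;
Hodges--Lehmann estimator; Near epoch dependence; Two-sample U-quantiles.
\end{quote}

\section{Introduction}

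Many tests for a structural change in a time series compare the data before and after each possible
split point, and reject if the largest discrepancy is too large; see \citet{CH97}. Comparing means
gives the cumulative sums test, which is sensitive to outliers. Robust comparisons based on
U-statistics and U-quantiles have been studied for dependent data by \citet{DFGW15}, \citet{VW17},
\citet{DFW20} and \citet{DVW22}, among others.

Suppose that we observe $X_i=\mu_i+Y_i$, $i=1,\ldots,n$, with unknown levels $\mu_i$ and stationary
noise $(Y_i:i\in\Z)$. In order to test $\Hy_0:\mu_1=\ldots=\mu_n$ against a single shift,
\citet{DFW20} apply the two-sample estimator of \citet{HL63} at every split point. This leads to
\[
 M_n=n^{1/2}\max_{1\le k<n}\frac kn\Big(1-\frac kn\Big)
 \big|\med\{X_j-X_i:\ 1\le i\le k<j\le n\}\big|.
\]
Under $\Hy_0$ the observations are stationary, and the main theorem of that paper reads as follows.
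The dependence coefficients are defined in Section~2.1.

\begin{theorem}\label{th:HL}
Let the stationary process $(X_i:i\in\Z)$ be near epoch dependent on an absolutely regular process,
with $\beta_j=O(j^{-3})$ and $a_j=O(j^{-6})$. Suppose that the distribution function $F$ of $X_0$ has
a density $f$ for which $u(x)=\int f(y)f(x+y)\,dy$ is $\frac12$-H\"older continuous. Then
\[
 M_n\longrightarrow\frac{\sigma}{u(0)}\sup_{0\le\lambda\le1}|W^{(0)}(\lambda)|
\]
in distribution, where $W^{(0)}$ is a standard Brownian bridge and
$\sigma^2=\sum_{i\in\Z}\Cov\{F(X_0),F(X_i)\}$.
\end{theorem}

The original statement asks for $\beta_j=O(j^{-8})$ and $a_j=O(j^{-12})$. It is derived from a limit
theorem for general two-sample U-quantiles, which in turn rests on a Bahadur representation that is
uniform in the split point. We prove all three results.

The proof of \citet{DFW20} is the only earlier one known to us. It controls the local oscillation of
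the empirical U-distribution function simultaneously in its argument $t$ and in the split point $k$.
For this it combines a two-parameter chaining argument with a moment inequality of \citet{DF12} and
with an almost sure oscillation bound and a law of the iterated logarithm from \citet{W11}. It then
uses an inversion lemma of \citet{W12}, reverses time to reach the second half of the sample, and
appeals to the limit theorem for two-sample U-statistics of \citet{DFGW15}.

Our proof never takes a supremum over $t$. If a quantile differs from its linear approximation by more
than $d$, then a triangle of base $d$ fits between the empirical distribution function and its
linearization. The integral of their squared difference is therefore at least a constant times $d^3$.
By Fubini's theorem, the expectation of this integral can be computed one $t$ at a time, and second
moments suffice for that. The same computation covers both halves of the sample and reaches to within
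a bounded distance of its ends. We quote only two results, both classical: Strassen's coupling theorem
and the invariance principle for partial sums under Gordin's condition.

Several of the ingredients are borrowed. \citet{G71} showed that monotonicity and variance bounds
give a weak form of the representation of \citet{B66} for a single sample quantile. Areas between an
empirical distribution function and a line occur in \citet{V72} and \citet{K98}. The count of index
quadruples in Lemma~\ref{lem:var} goes back to \citet{Y76}, and was adapted to near epoch dependence
by \citet{BBD01} and \citet{DF12}. For degenerate kernels, the splitting of increments into two
rectangles in Lemma~\ref{lem:max} appears in \citet{DFGW15}, and \citet{DVW22} combine it with the
Rademacher--Menshov inequality. The step we add is to use the area bound in place of the oscillation
theory.

The test itself is unchanged, so we refer to \citet{DFW20} for the estimation of $\sigma$ and $u(0)$,
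for simulations and for a data example.

\section{Main Mathematical Results}

\subsection{Near Epoch Dependent Processes}

Throughout, $\{(X_i,Z_i):i\in\Z\}$ is stationary, and $\G_k^l$ is the $\sigma$-field generated by the
$Z_i$ with $k\le i\le l$.

\begin{definition}
(i) The mixing coefficient $\beta_j$ is the total variation distance between the joint law of
$(Z_i:i\le0)$ and $(Z_i:i\ge j)$ and the product of their laws. If $\beta_j\to0$, then $(Z_i)$ is
absolutely regular.

(ii) If $E|X_0-E(X_0\mid\G_{-j}^j)|\le a_j$ and $a_j\to0$, then $(X_i)$ is near epoch dependent on
$(Z_i)$ with approximating constants $a_j$.

(iii) Two random vectors $V,V'$ are $\epsilon$-close if $\pr(|V-V'|>\epsilon)\le\epsilon$, where
$|\cdot|$ is the maximum norm.
\end{definition}

We write $F$ for the law of $X_0$, $P_l$ for the law of $(X_0,X_l)$, and $P_\infty=F\otimes F$. We put
$\theta_l=(1+l)^{-3}$ and $\theta_\infty=0$.

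\subsection{Two-sample empirical U-quantile process}

Let $h:\R^2\times\R\to[0,1]$ be measurable and nondecreasing in its last argument. The leading example
is $h(x,y,t)=1\{g(x,y)\le t\}$. Let $X,Y$ be independent with law $F$, and put $U(t)=E\{h(X,Y,t)\}$.

\begin{definition}
For $1\le k<n$, let $m_k=\min(k,n-k)$ and
\[
 U_k(t)=\frac1{k(n-k)}\sum_{i=1}^k\sum_{j=k+1}^nh(X_i,X_j,t),
\]
where the dependence on $n$ is suppressed. An empirical $p$-quantile is a random variable $Q_k$ with
values in $[-\infty,\infty]$ such that
\begin{equation}\label{eq:quantile}
 U_k(t)\le p\quad(t<Q_k),\qquad U_k(t)\ge p\quad(t>Q_k).
\end{equation}
\end{definition}

This covers $Q_k=\inf\{t:U_k(t)\ge p\}$, as well as every convention for the median of an even number
of values. We need the following continuity property of kernels.

\begin{definition}
A measurable function $\varphi:\R^2\to[-1,1]$ is $L$-regular if
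\begin{equation}\label{eq:regular}
 E|\varphi(V)-\varphi(V')|\le L(\epsilon+\theta_l)
\end{equation}
whenever $1\le l\le\infty$, $V$ has law $P_l$, $V'$ has law $P_l$ or $P_\infty$, and $V,V'$ are
$\epsilon$-close.
\end{definition}

\begin{assumption}\label{ass}
(A1) The dependence coefficients satisfy $\beta_j=O(j^{-3})$ and $a_j=O(j^{-6})$.

(A2) There are $t_p\in\R$ and $u>0$ such that $U(t)=p+u(t-t_p)+O(|t-t_p|^{3/2})$ as $t\to t_p$.

(A3) There is a constant $L$ such that $h(\cdot,\cdot,t)$ is $L$-regular for all $t$ near $t_p$.
\end{assumption}

\begin{remark}\label{rem:weaker}
(i) These conditions follow from (C1)--(C3) of \citet{DFW20}. For (A1) and (A2) this is immediate.
Condition (C3) requires that
\[
 E\big[|h(X,Y,t)-h(X',Y,t)|\,1\{|X-X'|\le\epsilon\}\big]\le L\epsilon
\]
whenever $(X,Y)$ has one of the laws $P_l$, $l\le\infty$, and $X'$ has law $F$, and likewise in the
second argument. Pass from $V=(X,Y)$ to $V'=(X',Y')$ through $(X',Y)$, and apply (C3) once at $V$ and
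once at $V'$. This bounds the left side of \eqref{eq:regular} by $(2L+1)\epsilon$.

(ii) The term $\theta_l$ in \eqref{eq:regular} is needed to obtain Theorem~\ref{th:HL} in full, because
its hypotheses do not imply (C3) for the kernel $1\{y-x\le t\}$. Consider the Markov chain that stays
put with probability $1/2$ and is otherwise redrawn uniformly from $(0,1)$. For $(X,Y)=(X_0,X_1)$,
$X'=X-\epsilon \bmod 1$ and $t=0$, the expectation in (i) is at least $(1-\epsilon)/2$.
\end{remark}

We set $Q_0=Q_n=t_p$, and we define $h_1(x)=E\{h(x,Y,t_p)\}-p$ and $h_2(y)=E\{h(X,y,t_p)\}-p$.

\begin{theorem}\label{th:fclt}
Let Assumption~\ref{ass} hold, and let $(W_1,W_2)$ be a Brownian motion with
\[
 \Cov\{W_a(\mu),W_b(\lambda)\}=\frac{\mu\wedge\lambda}{u^2}\sum_{r\in\Z}E\{h_a(X_0)h_b(X_r)\},
 \qquad a,b=1,2.
\]
Then the convergence in distribution in $D[0,1]$,
\begin{equation}\label{eq:fclt}
 n^{1/2}\lambda(1-\lambda)(Q_{\nl}-t_p)\longrightarrow
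 (1-\lambda)W_1(\lambda)+\lambda\{W_2(1)-W_2(\lambda)\},
\end{equation}
holds if and only if
\begin{equation}\label{eq:ends}
 Q_k=o_{\pr}(n^{1/2})\quad\text{and}\quad Q_{n-k}=o_{\pr}(n^{1/2})\quad\text{for every fixed }k.
\end{equation}
If $h(x,y,t)=1\{g(x,y)\le t\}$ and $g$ is bounded on bounded sets, then \eqref{eq:ends} is automatic,
even with $O_{\pr}(1)$ in place of $o_{\pr}(n^{1/2})$.
\end{theorem}

In \eqref{eq:fclt}, infinite values are allowed on events whose probability tends to zero.

\begin{remark}
Theorem~3 in the arXiv version of \citet{DFW20} states \eqref{eq:fclt} without condition
\eqref{eq:ends}, but this condition does not follow from (C1)--(C3). Let the $X_i$ be independent and
uniform on $(0,1)$, let $p=1/4$, and let $h(x,y,t)=\min(|x|,1)\Phi(t)$ with $\Phi$ the standard normal
distribution function. Then (C1)--(C3) hold, whereas $Q_1=\infty$ on the event $X_1<1/4$. As
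\eqref{eq:ends} is necessary, Theorem~\ref{th:fclt} proves the original assertion in every case in
which it is true.
\end{remark}

The main step is a Bahadur representation, which compares $Q_k$ with
\[
 Q_k^*=t_p+\frac{p-U_k(t_p)}u\quad(1\le k<n),\qquad Q_0^*=Q_n^*=t_p.
\]
Such representations were obtained by \citet{DF12} for one split point, and by \citet{W11} for
one-sample U-quantiles. Theorem~4 of \citet{DFW20} gives the order $n^{-5/9}$ for the quantity
$\Delta_n$ below.

\begin{theorem}\label{th:bahadur}
Under Assumption~\ref{ass} there is a constant $C$ such that, for all $n$ and all $K\ge1$,
\begin{equation}\label{eq:bahadur}
 \pr\big(|Q_k-Q_k^*|>m_k^{-3/5}\text{ for some $k$ with }m_k\ge K\big)\le CK^{-1/70}.
\end{equation}
Consequently,
\[
 \Delta_n=\sup_{0\le\lambda\le1}\lambda(1-\lambda)\,|Q_{\nl}-Q_{\nl}^*|
\]
is $o_{\pr}(n^{-1/2})$ if \eqref{eq:ends} holds, and is $O_{\pr}(n^{-3/5})$ if the quantiles in
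\eqref{eq:ends} are $O_{\pr}(1)$.
\end{theorem}

\appendix

\section*{Appendix 1: auxiliary results}

We assume (A1) throughout. The letter $C$ denotes constants that depend only on the process, on $L$
and on the constants in Assumption~\ref{ass}.

Dependence is removed by means of the theorem of \citet{S65}: the Prokhorov distance of two laws on
$\R^d$ is the infimum of all $\epsilon$ for which they are the laws of two $\epsilon$-close vectors.

\begin{lemma}\label{lem:coupling}
Let $A$ and $B$ be vectors of observations with at most four entries in total, such that every index
in $B$ exceeds every index in $A$ by at least $r\ge0$. Then a copy of $(A,B)$ can be constructed that
is $C\theta_r$-close to a vector $(A',B')$, where $A'$ and $B'$ are independent and have the laws of
$A$ and $B$.
\end{lemma}

\begin{proof}
For $r<3$ this is trivial if $C$ is large. Otherwise let $m=\lfloor r/3\rfloor$, and obtain
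$\tilde A,\tilde B$ by replacing each entry $X_i$ with $E(X_i\mid\G_{i-m}^{i+m})$. By Markov's
inequality, this replacement moves both the joint law of $A,B$ and the product of their laws by at
most $4a_m^{1/2}$ in Prokhorov distance. The joint law of $\tilde A,\tilde B$ is within $\beta_m$ of
the product of their laws in total variation, and hence in Prokhorov distance. As
$8a_m^{1/2}+\beta_m\le C\theta_r$, Strassen's theorem gives the claim.
\end{proof}

For the next two lemmas, let $\varphi$ be $L$-regular and let $\delta=E|\varphi(X,Y)|$, where $X,Y$
are independent with law $F$. The Hoeffding decomposition of $\varphi$ is
\[
 \varphi(x,y)=\bar\varphi+\varphi_1(x)+\varphi_2(y)+\psi(x,y),
\]
where $\bar\varphi=E\varphi(X,Y)$, $\varphi_1(x)=E\varphi(x,Y)-\bar\varphi$ and
$\varphi_2(y)=E\varphi(X,y)-\bar\varphi$. Thus $|\varphi_a|\le2$, $|\psi|\le4$ and
$E\psi(x,Y)=E\psi(X,y)=0$. If $X$ and $X'$ have law $F$ and are $\epsilon$-close, we can take $Y$
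independent of both and apply \eqref{eq:regular} with $l=\infty$. This gives
\begin{equation}\label{eq:lip}
 E|\varphi_a(X)-\varphi_a(X')|\le L\epsilon,\qquad a=1,2.
\end{equation}
It follows that $\psi$ satisfies \eqref{eq:regular} with constant $3L$.

\begin{lemma}\label{lem:var}
Let $I$ and $J$ be finite intervals of integers with $I$ to the left of $J$. Then, for $a=1,2$,
\[
 E\Big\{\sum_{i\in I}\varphi_a(X_i)\Big\}^2\le C\delta^{2/3}|I|,\qquad
 E\Big\{\sum_{i\in I}\sum_{j\in J}\psi(X_i,X_j)\Big\}^2\le C|I|\,|J|.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:coupling} and \eqref{eq:lip}, $|E\{\varphi_a(X_0)\varphi_a(X_r)\}|\le C\theta_r$ for
$r\ge0$. The left side is also at most $2E|\varphi_a(X_0)|\le4\delta$. The first bound follows, since
$\sum_{r\ge0}\min(\delta,\theta_r)\le C\delta^{2/3}$.

For the second bound, take $i,i'\in I$ and $j,j'\in J$. Put $V_1=(X_i,X_j)$, $V_2=(X_{i'},X_{j'})$ and
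$r=\max(|i-i'|,|j-j'|)$. The smallest or the largest of the four indices is at distance at least $r$
from the other three, and by symmetry we may suppose that it belongs to $V_1$.
Lemma~\ref{lem:coupling} provides a $C\theta_r$-close vector $(V_1',V_2')$ in which this entry is
independent of the other three, whose joint law is unchanged. So $V_1'$ has law $P_\infty$ and $V_2'$
has the law of $V_2$. Integrating out the independent entry gives $E\{\psi(V_1')\psi(V_2')\}=0$. Hence,
by \eqref{eq:regular} for $\psi$,
\[
 |E\{\psi(V_1)\psi(V_2)\}|\le4\sum_{a=1}^2E|\psi(V_a)-\psi(V_a')|
 \le C(\theta_r+\theta_{j-i}+\theta_{j'-i'}).
\]
Given $(i,j)$ and $r$, there are at most $8r+1$ pairs $(i',j')$. Moreover, at most $l$ pairs in
$I\times J$ have $j-i=l$. The sum over all quadruples is therefore at most
$C|I||J|\sum_{r\ge0}(r+1)\theta_r\le C|I||J|$.
\end{proof}

For $N=1,2,4,\ldots$, let $B_N=\{k:N/2<m_k\le N\}$. These blocks partition $\{1,\ldots,n-1\}$, and we
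consider only the nonempty ones, for which $N<n$. For $0\le k\le n$ put
\[
 S_k=\sum_{i=1}^k\sum_{j=k+1}^n\{\varphi(X_i,X_j)-\bar\varphi\},\qquad
 D_k=\sum_{i=1}^k\sum_{j=k+1}^n\psi(X_i,X_j).
\]

\begin{lemma}\label{lem:max}
We have
\[
 E\max_{k\in B_N}\Big\{\frac{S_k}{k(n-k)}\Big\}^2\le C\Big(\delta^{2/3}+\frac1N\Big)\frac{\log^2(2N)}N,
 \qquad E\max_{k\le n}D_k^2\le Cn^2\log^2(2n).
\]
\end{lemma}

\begin{proof}
Recall the Rademacher--Menshov inequality \citep[see][]{S70}: if $T_0=0$ and
$E(T_k-T_j)^2\le c(k-j)$ for $0\le j<k\le N$, then
\begin{equation}\label{eq:RM}
 E\max_{k\le N}T_k^2\le cN(1+\log_2N)^2.
\end{equation}
Indeed, $(0,k]$ is a disjoint union of dyadic intervals of distinct lengths, and at most $1+\log_2N$
lengths occur. So $T_k^2$ is at most $1+\log_2N$ times the sum of the squared increments over all
dyadic intervals in $(0,N]$. Each length contributes at most $cN$ to the expectation of this sum.

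For $j<k$, the increment $S_k-S_j$ is the difference of the sums of $\varphi-\bar\varphi$ over the
rectangles $(j,k]\times(k,n]$ and $(0,j]\times(j,k]$, each of which has at most $n(k-j)$ points. By the
Hoeffding decomposition and Lemma~\ref{lem:var}, the sum over such a rectangle $I\times J$ has second
moment at most $C|I||J|\{(|I|+|J|)\delta^{2/3}+1\}$. Therefore
\[
 E(S_k-S_j)^2\le Cn(n\delta^{2/3}+1)(k-j),\qquad E(D_k-D_j)^2\le Cn(k-j),
\]
where the second inequality is obtained in the same way from the bound for $\psi$ alone. Since
$S_0=S_n=0$, we can apply \eqref{eq:RM} to $(S_k:k\le N)$ and to $(S_{n-k}:k\le N)$. The first claim
follows because $k(n-k)\ge Nn/4$ on $B_N$. The second is \eqref{eq:RM} for $(D_k:k\le n)$.
\end{proof}

The next lemma is the area bound. It is deterministic, and it does not require $Q_k$ to be finite or
near $t_p$.

\begin{lemma}\label{lem:area}
Let $R_k(t)=U_k(t)-U_k(t_p)-u(t-t_p)$ and $d>0$. If $|Q_k-Q_k^*|>d$, then
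\[
 \int_{Q_k^*-d}^{Q_k^*+d}R_k(t)^2\,dt\ge\frac{u^2d^3}3.
\]
\end{lemma}

\begin{proof}
We have $R_k(t)=\{U_k(t)-p\}+u(Q_k^*-t)$. For $t$ strictly between $Q_k^*$ and $Q_k$, these two terms
cannot have opposite signs, by \eqref{eq:quantile}. Hence $|R_k(t)|\ge u|t-Q_k^*|$ on an interval of
length $d$ with endpoint $Q_k^*$.
\end{proof}

Finally we need the invariance principle for partial sums, in the following classical form
(\citealp{G69}; \citealp[Chapter~5]{HH80}; see also \citealp[Section~1]{DV08}). Let $(Z_i)$ be ergodic,
and let $\xi_i\in\R^2$ be a fixed function of $(Z_{i+j}:j\in\Z)$, centred and square integrable. Suppose
that
\begin{equation}\label{eq:gordin}
 \sum_{m\ge1}\big\{\|E(\xi_0\mid\G_{-\infty}^{-m})\|_2+\|\xi_0-E(\xi_0\mid\G_{-\infty}^m)\|_2\big\}<\infty.
\end{equation}
Then $\xi_i$ is the sum of a stationary martingale difference and a coboundary, both square integrable.
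Consequently $n^{-1/2}\sum_{i=1}^{\nl}\xi_i$ converges in distribution to a Brownian motion with the
possibly singular covariance matrix $\sum_{r\in\Z}E(\xi_0\xi_r^{\rm T})$.

\begin{proposition}\label{prop:sums}
Under Assumption~\ref{ass}, with $\xi_i=\{h_1(X_i),h_2(X_i)\}^{\rm T}$, the process
$u^{-1}n^{-1/2}\sum_{i=1}^{\nl}\xi_i$ converges in distribution to $(W_1,W_2)$.
\end{proposition}

\begin{proof}
Absolute regularity implies ergodicity, and near epoch dependence makes $X_i$ a fixed function of
$(Z_{i+j}:j\in\Z)$. It remains to check \eqref{eq:gordin}. Put $\eta=E(\xi_0\mid\G_{-m}^m)$, and let
$X_0'$ be a conditionally independent copy of $X_0$ given $\G_{-m}^m$. Then $E|X_0-X_0'|\le2a_m$, so
the two are $C\theta_m$-close. Jensen's inequality and \eqref{eq:lip} give $E|\xi_0-\eta|\le C\theta_m$.
As $\eta$ is bounded and centred, we also have $E|E(\eta\mid\G_{-\infty}^{-2m})|\le C\beta_m$. All these
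variables are bounded, and thus
\[
 \|E(\xi_0\mid\G_{-\infty}^{-2m})\|_2+\|\xi_0-E(\xi_0\mid\G_{-\infty}^m)\|_2\le C\theta_m^{1/2}.
\]
The right side is summable, and the terms in \eqref{eq:gordin} are nonincreasing in $m$.
\end{proof}

\section*{Appendix 2: proofs of the main theorems}

After a shift of the argument $t$, we may assume that $t_p=0$.

\begin{proof}[Proof of Theorem~\ref{th:bahadur}]
Fix a block $B_N$, and put $d=N^{-3/5}$ and $\rho=N^{-49/100}\ge d$. We show that
\begin{equation}\label{eq:block}
 \pr\Big(\max_{k\in B_N}|Q_k-Q_k^*|>d\Big)\le CN^{-1/70}.
\end{equation}
By enlarging $C$, we may suppose that $N$ is so large that (A2) and (A3) apply on $[-2\rho,2\rho]$.
Lemma~\ref{lem:max} for $\varphi=h(\cdot,\cdot,0)$ gives
\[
 E\max_{k\in B_N}(Q_k^*)^2\le CN^{-1}\log^2(2N).
\]
Next fix $t$ with $|t|\le2\rho$, and take $\varphi=h(\cdot,\cdot,t)-h(\cdot,\cdot,0)$. This kernel is
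$2L$-regular and does not change sign, so $\delta=|U(t)-p|\le C\rho$. By (A2),
$R_k(t)=S_k/\{k(n-k)\}+O(\rho^{3/2})$. As $N^{-1}\le\rho^{2/3}$ and $\rho^3\le\rho^{2/3}N^{-1}$,
Lemma~\ref{lem:max} yields
\[
 E\max_{k\in B_N}R_k(t)^2\le C\rho^{2/3}N^{-1}\log^2(2N).
\]
If $|Q_k-Q_k^*|>d$, then either $|Q_k^*|>\rho$, or $\int_{-2\rho}^{2\rho}R_k(t)^2\,dt\ge u^2d^3/3$ by
Lemma~\ref{lem:area}. By Markov's inequality and Fubini's theorem, the probability in \eqref{eq:block}
is thus at most
\begin{align*}
 \frac1{\rho^2}E\max_{k\in B_N}(Q_k^*)^2+\frac3{u^2d^3}\int_{-2\rho}^{2\rho}E\max_{k\in B_N}R_k(t)^2\,dt
 &\le C\Big(\frac1{N\rho^2}+\frac{\rho^{5/3}}{Nd^3}\Big)\log^2(2N)\\
 &=C\big(N^{-1/50}+N^{-1/60}\big)\log^2(2N).
\end{align*}
This proves \eqref{eq:block}. On $B_N$ we have $d\le m_k^{-3/5}$, so summing over the powers of two
$N\ge K$ gives \eqref{eq:bahadur}.

If $k=\nl$ and $1\le k<n$, then $\lambda(1-\lambda)\le2m_k/n$ and $|Q_k^*|\le1/u$. Outside the event in
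\eqref{eq:bahadur} we therefore have
\[
 \Delta_n\le2n^{-3/5}+\frac{2K}n\max_{1\le m_k<K}\Big(|Q_k|+\frac1u\Big).
\]
The maximum has fewer than $2K$ terms. Both assertions on $\Delta_n$ follow by letting first $n$ and
then $K$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fclt}]
The Hoeffding decomposition of $\varphi=h(\cdot,\cdot,0)$ gives, for $0\le k\le n$,
\[
 -n^{1/2}\,\frac kn\Big(1-\frac kn\Big)Q_k^*
 =\frac{1-k/n}{un^{1/2}}\sum_{i=1}^kh_1(X_i)+\frac{k/n}{un^{1/2}}\sum_{j=k+1}^nh_2(X_j)
 +\frac{D_k}{un^{3/2}}.
\]
The last term is $o_{\pr}(1)$ uniformly in $k$, by Lemma~\ref{lem:max}. Put $k=\nl$. As $|Q_k^*|\le1/u$,
replacing $(k/n)(1-k/n)$ by $\lambda(1-\lambda)$ changes the left side by at most $n^{-1/2}/u$.
Proposition~\ref{prop:sums} and the symmetry of Brownian motion now show that \eqref{eq:fclt} holds
with $Q^*$ in place of $Q$. Under \eqref{eq:ends}, Theorem~\ref{th:bahadur} gives $n^{1/2}\Delta_n\to0$
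in probability, and \eqref{eq:fclt} follows.

Conversely, the limit in \eqref{eq:fclt} is continuous and vanishes at $0$ and $1$. So \eqref{eq:fclt}
forces the values of the process at $k/n$ and $1-k/n$ to tend to zero in probability for fixed $k$,
which is \eqref{eq:ends}.

Finally, let $h=1\{g\le t\}$ with $g$ bounded on bounded sets. The laws $P_l$ all have marginals $F$, so
$\gamma(T)=\sup_l\pr\{|g(X_0,X_l)|\ge T\}\to0$ as $T\to\infty$. By (A2) we have $0<p<1$. Hence
\eqref{eq:quantile} and Markov's inequality give, for all $1\le k<n$ and $T>0$,
\[
 \pr(|Q_k|>T)\le\pr\{1-U_k(T)\ge1-p\}+\pr\{U_k(-T)\ge p\}\le\frac{\gamma(T)}{1-p}+\frac{\gamma(T)}p.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:HL}]
Take $h(x,y,t)=1\{y-x\le t\}$ and $p=1/2$. Then $U$ has density $u(\cdot)$, $U(0)=1/2$ and
$u(0)=\int f^2>0$. H\"older continuity gives (A2) with $t_p=0$ and $u=u(0)$. By the Cauchy--Schwarz
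inequality, $u(x)\le u(0)$ for all $x$.

To verify (A3), let $V=(X,Y)$ have law $P_l$ and let $V'$ be $\epsilon$-close to $V$. Then
\[
 E|h(V,t)-h(V',t)|\le\epsilon+\pr(|Y-X-t|\le2\epsilon).
\]
For $l=\infty$ the last probability is at most $4u(0)\epsilon$. For finite $l$, Lemma~\ref{lem:coupling}
makes $V$ $C\theta_l$-close to a pair with law $P_\infty$, so that the probability is at most
$C\theta_l+4u(0)(\epsilon+C\theta_l)$. This proves (A3).

Since $g(x,y)=y-x$ is bounded on bounded sets, Theorem~\ref{th:fclt} yields \eqref{eq:fclt}. Here
$h_1=F-1/2=-h_2$, so $W_2=-W_1$, and $W_1(1)$ has variance $\sigma^2/u(0)^2$. The limit process is
$W_1(\lambda)-\lambda W_1(1)$, which has the law of $\{\sigma/u(0)\}W^{(0)}$. The statistic $M_n$ is the
largest absolute value of the process in \eqref{eq:fclt} at the points $k/n$. As the limit has
continuous paths, $M_n$ converges in distribution to the supremum of its absolute value.
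\end{proof}

\end{document}
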